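\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\whm}{\widehat m}
\newcommand{\hM}{\widehat M_n}
\newcommand{\md}{m_n^\dagger}
\newcommand{\pen}{\widehat{\operatorname{pen}}}

\title{\bf An elementary proof of adaptivity in circular functional linear models.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the risk bound of Comte and Johannes for their fully adaptive estimator of the slope function in circular functional linear regression. The estimator, the constant in its penalty, the moment conditions and the weighted risk are unchanged. The proof uses one event, a direct comparison of two dimensions, and an exponential inequality which is proved in a few lines and replaces Talagrand's inequality. It also leads to a correction concerning the constant in the remainder of order $1/n$. The original argument uses a bound on linear combinations of the scores which is not among its hypotheses. With that bound we recover the announced constant. Without it the risk bound holds with another explicit constant, and an example shows that the announced one is then false.
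\end{abstract}

\noindent\emph{Keywords:} Functional linear regression; model selection; random penalty; exponential inequality.\\
\emph{AMS subject classifications:} Primary 62G05; secondary 62J05, 60E15.

\section{Introduction}
The functional linear model explains a real response $Y$ by a random curve $X\in L^2[0,1]$ through
\begin{equation}\label{model}
Y=\int_0^1\beta(t)X(t)\,dt+\sigma\epsilon,\qquad\sigma>0.
\end{equation}
Here $X$ is centered with $\E\|X\|^2<\infty$, and the error $\epsilon$ is centered, has variance one and is uncorrelated with $X$. The slope $\beta$ is to be estimated from independent copies $(Y_i,X_i)$, $1\le i\le n$, of $(Y,X)$.

The model is called circular if $X$ is $1$-periodic and second order stationary. The trigonometric basis $(\varphi_j)_{j\ge1}$ then diagonalizes the covariance operator of $X$. Its eigenvalues $\lambda_j$ are unknown and are assumed to be positive. With $[f]_j:=\langle f,\varphi_j\rangle$ we have $\E Y[X]_j=\lambda_j[\beta]_j$, which suggests the estimator
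\begin{equation}\label{est}
\hb_m:=\sum_{j=1}^m b_j\varphi_j,\qquad b_j:=\frac{[\widehat g]_j}{\hl_j}\,\one\{\hl_j\ge1/n\},
\end{equation}
where $[\widehat g]_j:=n^{-1}\sum_iY_i[X_i]_j$ and $\hl_j:=n^{-1}\sum_i[X_i]_j^2$. Its loss is measured in a norm $\|f\|_\omega^2:=\sum_j\omega_j[f]_j^2$. Different weights $\omega$ correspond to estimating $\beta$, estimating a derivative of $\beta$, or predicting.

\citet{J09} showed that $\hb_m$ is minimax optimal for a dimension $m$ which depends on the smoothness of $\beta$ and on the eigenvalues. Following the model selection approach of \citet{BBM}, \citet{CJ} chose $m$ with a random penalty in a random range. Their main result, Theorem~4.1, bounds the risk of this estimator, and their results on optimal rates without knowledge of the eigenvalues are derived from it. They first treat a known degree of ill-posedness, splitting the contrast into three empirical processes. These are controlled by the inequality of \citet{T96}, by a truncation argument and by inverse moments of the $\hl_j$. The argument is then repeated on two events, and a third event is treated separately. Related procedures have since been analyzed for deconvolution (\citealp{JS}), for noncircular regressors (\citealp{CJ12}) and for least squares prediction with circular data (\citealp{BR}; \citealp{S26}). These works concern other estimators, and we know of no second proof of the theorem itself.

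The purpose of this paper is to prove that theorem directly. Since the estimators \eqref{est} are nested orthogonal sums, the selection rule can be analyzed by comparing two dimensions. The reduction so obtained is of the same kind as Lemma~2.1 of \citet{CJ12}, which concerns a different contrast. It leaves us with the Euclidean norm of a sum of independent vectors, which we bound by adding one vector at a time inside the function $(H^2+|x|^2)^{1/2}$. This needs no recentering of truncated variables. Outside a single event the Cauchy--Schwarz inequality suffices, so that no inverse moments occur either.

The exponential bound is of a known type. Comparable inequalities follow from Talagrand's (see \citealp{EL}), and \citet{Janz} obtains one for martingales from a log-determinant potential. Following a smooth function of the norm summand by summand is the method of \citet{P94} and \citet{JN}, and restricting a Laplace transform to small summands goes back to \citet{FN}.

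Section~\ref{sec:back} fixes the assumptions. Section~\ref{sec:main} defines the estimator, states the risk bound and explains the one point, concerning a constant, at which the original statement has to be corrected. The proofs are in the Appendix.

\section{Background}\label{sec:back}
Throughout, $C$ denotes a numerical constant which may change from line to line, $|\cdot|$ is the Euclidean norm and $x_+:=x\vee0$.

\paragraph{Moment assumptions.}
Put $\sigma_Y^2:=\Var(Y)$, $U:=Y/\sigma_Y$ and $Z_j:=[X]_j/\sqrt{\lambda_j}$. The scores $Z_j$ are centered, uncorrelated and of variance one. As in \citet{CJ}, we assume for some $\eta,\xi\ge1$ that
\begin{equation}\label{mom}
\E U^4\vee\sup_j\E Z_j^4\le\eta\qquad\text{and}\qquad\E U^{28}\vee\sup_j\E Z_j^{28}\le\xi .
\end{equation}

\paragraph{Regularity conditions.}
The slope lies in an ellipsoid $\mathcal F_\gamma^\rho:=\{f:\sum_j\gamma_j[f]_j^2\le\rho\}$.
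\begin{assumption}\label{ass:w}
The sequences $\omega$ and $\gamma$ are positive, $\omega_1=\gamma_1=1$, and both $1/\gamma_j$ and $\omega_j/\gamma_j$ are non increasing with limit zero.
\end{assumption}
\noindent For $\beta\in\mathcal F_\gamma^\rho$ this gives
\begin{equation}\label{ell}
\sum_{j>m}\omega_j[\beta]_j^2\le\rho\,\frac{\omega_m}{\gamma_m},\qquad\|\beta\|_\omega^2\le\rho,\qquad\sigma_Y^2\le\rho\,\E\|X\|^2+\sigma^2.
\end{equation}

\section{Model selection with unknown degree of ill-posedness}\label{sec:main}
The definitions and the assumption below are those of \citet{CJ}. Let
\begin{equation}\label{delta}
\Delta_m:=\max_{j\le m}\frac{\omega_j}{\lambda_j},\qquad\kappa_m:=\max_{j\le m}\frac{\omega_j\vee1}{\lambda_j},\qquad\delta_m:=m\Delta_m\frac{\log(\kappa_m\vee(m+2))}{\log(m+2)}.
\end{equation}
Then $\delta_m\ge m\Delta_m$, and $\delta$ is non decreasing because $m/\log(m+2)$ is. Let $M_n$ be the largest $M\le n$ with $\delta_M\le\delta_1n(\omega_M\wedge1)$, and $N_n$ the largest $N\le n$ with $\max_{j\le N}\omega_j\le n$.

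\begin{assumption}\label{ass:n}
At the sample size $n\ge2$ under consideration,
\begin{itemize}
\item[(i)] $\lambda_j\ge\dfrac2n$ for $j\le M_n$, and $\dfrac{\lambda_j}{j(\omega_j\vee1)}\le\dfrac{\log n}{2n}$ for $j>M_n$;
\item[(ii)] the integer $\md$ and the constant $c\ge1$ satisfy $\dfrac1c\le\dfrac{\gamma_{\md}\delta_{\md}}{n\,\omega_{\md}}\le c$, and $\dfrac{\lambda_j}{j(\omega_j\vee1)}\ge\dfrac{2\log n}{n}$ for $j\le\md$;
\item[(iii)] $M_n\le N_n$.
\end{itemize}
\end{assumption}
\begin{rem}
The original paper asks for these conditions at every $n\ge1$, although (i) cannot hold at $n=1$. We need them only at the sample size for which the risk is bounded.\hfill$\square$
\end{rem}

\subsection{Definition of the estimator}
Define $\widehat\Delta_m$, $\widehat\kappa_m$ and $\widehat\delta_m$ by \eqref{delta} with $1/\lambda_j$ replaced by $\hl_j^{-1}\one\{\hl_j\ge1/n\}$. Let $\hM$ be the largest $M\le N_n$ such that $\hl_M/(M(\omega_M\vee1))\ge(\log n)/n$, and $\hM:=1$ if there is none. The adaptive estimator is $\hb_{\whm}$, where
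\begin{equation}\label{rule}
\whm\in\operatorname*{arg\,min}_{1\le m\le\hM}\bigl\{-\|\hb_m\|_\omega^2+\pen(m)\bigr\},\qquad\pen(m):=1920\,\sigma_Y^2\eta\,\frac{\widehat\delta_m}{n}.
\end{equation}
As in the original paper, $\sigma_Y^2$ and $\eta$ are treated as known.

\subsection{An upper bound}
The constant in the remainder involves the quantities
\[
v_k:=1\vee\sup_{|z|\le1}\Var\Bigl(U\sum_{j\le k}z_jZ_j\Bigr)\qquad\text{and}\qquad\Sigma^*:=\sum_{k\ge1}\Delta_k\exp\Bigl(-\frac{\eta\,\delta_k}{4v_k\Delta_k}\Bigr).
\]
We also write $\Sigma$, as \citet{CJ} do, for any upper bound of $\sum_k\Delta_k\exp(-\delta_k/(6\Delta_k))$.

\begin{theo}\label{main}
Consider an $n$-sample from the circular model \eqref{model} with $\beta\in\mathcal F_\gamma^\rho$. Under \eqref{mom} and Assumptions \ref{ass:w} and \ref{ass:n},
\begin{equation}\label{bound}
\E\|\hb_{\whm}-\beta\|_\omega^2\le C\,\frac{\omega_{\md}}{\gamma_{\md}}\bigl(\rho+c\eta[\rho\E\|X\|^2+\sigma^2]\bigr)+\frac Kn\,[\rho\E\|X\|^2+\sigma^2]\,[1+\delta_1],
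\end{equation}
where $C$ is numerical and $K=C\xi(1+\Sigma^*)$. Moreover,
\begin{itemize}
\item[(a)] $\Sigma^*\le1+\delta_{k_0}$ for an integer $k_0$ which depends on $\xi$ only;
\item[(b)] $\Sigma^*\le\Sigma$ provided that
\begin{equation}\label{dir}
\E\Bigl(\sum_{j\le k}z_jZ_j\Bigr)^4\le\eta\qquad\text{for all $k\ge1$ and $|z|\le1$.}
\end{equation}
\end{itemize}
\end{theo}
Neither bound on $\Sigma^*$ involves $n$, $\beta$, $\gamma$ or $\rho$. Hence \eqref{bound} bounds the maximal risk over $\mathcal F_\gamma^\rho$.

\begin{rem}\label{rem:cmp}
Theorem~4.1 of \citet{CJ} is \eqref{bound} with the larger factor $[1+\delta_1+\rho][1+(\E\|X\|^2)^2]$ in place of $[1+\delta_1]$, and with $K$ said to depend on $(\Sigma,\eta,\xi,\delta_1)$ only. The last display in the proof of their Lemma~A.2 uses \eqref{dir}. This condition holds for Gaussian $X$, but does not follow from \eqref{mom}. Part (b) is thus the statement which their argument supports. Part (a) gives the risk bound under the printed hypotheses alone, with $K$ depending on $(\xi,\delta_{k_0})$, so all rates of convergence deduced from it are unaffected.\hfill$\square$
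\end{rem}

The following assertion shows that this distinction cannot be avoided. It plays no part in the proof of Theorem~\ref{main}.

\begin{prop}\label{counter}
If \eqref{dir} is not assumed, then no constant $K$ depending only on $(\Sigma,\eta,\xi,\delta_1)$ makes \eqref{bound} valid in general. This remains so with the larger factor of Remark~\ref{rem:cmp}, and with Assumption~\ref{ass:n} imposed for all $n\ge2$ with the same $c$.
\end{prop}

\paragraph{Conclusion.}
Adaptation to both the smoothness and the degree of ill-posedness can be proved without empirical process theory. Circularity enters only through the fact that the scores are uncorrelated, so the proof applies whenever the eigenfunctions of the covariance operator are known.

\appendix
\section{Appendix}
\subsection{Proof of Theorem \ref{main}}
Write $m:=\md$. By Assumption~\ref{ass:n}, $m\le M_n\le N_n\le n$. Let $U_i$ and $Z_{ij}$ be the values of $U$ and $Z_j$ in the $i$th observation, and put
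\[
\zeta_{ij}:=U_iZ_{ij}-\E UZ_j,\qquad S_k:=\frac1{\sqrt n}\sum_{i=1}^n(\zeta_{i1},\dots,\zeta_{ik}),\qquad H_k^2:=\frac{\eta\,\delta_k}{\Delta_k}\ge\eta k.
\]
We split the risk according to the event
\[
\Omega:=\bigl\{|\hl_j/\lambda_j-1|\le1/2\ \text{ and }\ |\zeta_{ij}|\le n^{13/28}\ \text{ for all }i,j\le n\bigr\}.
\]
The only auxiliary result is Lemma~\ref{lem}, which is proved at the end of this subsection.

\paragraph{The risk outside $\Omega$.}
Centered i.i.d.\ variables $A_i$ satisfy $\E(\sum_{i\le n}A_i)^{14}\le Cn^7\E A_1^{14}$. Indeed, only products with at most seven distinct indices contribute to the expansion, and H\"older's inequality bounds each by $\E A_1^{14}$. We apply this to $A_i=Z_{ij}^2-1$. Since $\E A_1^{14}\le C\xi$ and $\E\zeta_{ij}^{14}\le C\xi$, Markov's inequality gives
\[
P(\Omega^c)\le C\xi\,(n\cdot n^{-7}+n^2\cdot n^{-13/2})\le C\xi n^{-9/2}.
\]
By the Cauchy--Schwarz inequality $[\widehat g]_j^2\le\hl_j\,n^{-1}\sum_iY_i^2$, and hence $b_j^2\le\sum_iY_i^2$. As $\whm\le N_n$, it follows that $\|\hb_{\whm}\|_\omega^2\le n^2\sum_iY_i^2$. By H\"older's inequality,
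\begin{equation}\label{bad}
\E\|\hb_{\whm}-\beta\|_\omega^2\one_{\Omega^c}\le2n^3\sigma_Y^2\xi^{1/9}P(\Omega^c)^{8/9}+2\|\beta\|_\omega^2P(\Omega^c)\le\frac{C\xi}n\bigl(\sigma_Y^2+\|\beta\|_\omega^2\bigr).
\end{equation}

\paragraph{The loss on $\Omega$.}
In this paragraph we work on $\Omega$. Assumption~\ref{ass:n} gives $m\le\hM\le M_n$, and $\hl_j\ge1/n$ for $j\le M_n$. For $k\le M_n$ the ratios $\widehat\Delta_k/\Delta_k$ and $\widehat\kappa_k/\kappa_k$ therefore lie in $[2/3,2]$. The logarithm in the numerator of \eqref{delta} is at least $\log3$, so estimating it changes it by a factor between $1-\log(3/2)/\log3>3/5$ and $2$. Thus
\begin{equation}\label{pens}
\tfrac25\,\delta_k\le\widehat\delta_k\le4\delta_k,\qquad k\le M_n.
\end{equation}
Put $B:=\sum_{j>m}\omega_j[\beta]_j^2$, $V_k:=\sum_{j\le k}\omega_j(b_j-[\beta]_j)^2$ and $R:=\max_{k\le M_n}(3V_k-\pen(k))_+$. We claim that
\begin{equation}\label{sel}
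\|\hb_{\whm}-\beta\|_\omega^2\le3B+3\,\pen(m)+R.
\end{equation}
If $\whm\le m$, then \eqref{rule} gives $\|\hb_m-\hb_{\whm}\|_\omega^2=\|\hb_m\|_\omega^2-\|\hb_{\whm}\|_\omega^2\le\pen(m)$. The loss is then at most $2\,\pen(m)+2V_m+2B$, where $2V_m\le\pen(m)+R$. If $\whm>m$, then \eqref{rule} gives
\[
\pen(\whm)-\pen(m)\le\sum_{m<j\le\whm}\omega_jb_j^2\le2V_{\whm}+2B,
\]
and the loss is at most $V_{\whm}+B\le3V_{\whm}-\pen(\whm)+\pen(m)+3B$. This proves \eqref{sel}.

To bound $R$, note that for $j\le M_n$
\[
b_j-[\beta]_j=\frac{\lambda_j}{\hl_j}\Bigl\{\frac{\sigma_Y}{n\sqrt{\lambda_j}}\sum_{i=1}^n\zeta_{ij}-[\beta]_j\Bigl(\frac{\hl_j}{\lambda_j}-1\Bigr)\Bigr\}.
\]
Hence $V_k\le8\sigma_Y^2\Delta_k|S_k|^2/n+8Q$ with $Q:=\sum_j\omega_j[\beta]_j^2(\hl_j/\lambda_j-1)^2$. By \eqref{pens} we have $\pen(k)\ge24\cdot32\,\sigma_Y^2\Delta_kH_k^2/n$. Since $|S_k|^2-32H_k^2\le2(|S_k|-4H_k)_+^2$, we obtain
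\begin{equation}\label{R}
R\le24\,Q+\frac{48\,\sigma_Y^2}n\sum_{k\le M_n}\Delta_k(|S_k|-4H_k)_+^2.
\end{equation}

\paragraph{The expectation of the remainder.}
Clearly $\E Q\le\xi\|\beta\|_\omega^2/n$. If $T=\sum_{j\le k}z_jZ_j$ with $|z|\le1$, then $(\E U^2T^2)^2\le\E T^2\,\E U^4T^2\le\sum_{j\le k}\E U^4Z_j^2\le\xi k$. Therefore
\begin{equation}\label{v}
v_k^2\le\xi k\le\xi H_k^2.
\end{equation}
Let $k\le M_n$. We have $\E|S_k|^2\le\eta k\le H_k^2$, and on $\Omega$ each of the $n$ summands of $S_k$ has norm at most $H_kn^{-1/28}$. Apply Lemma~\ref{lem} with $t:=\min\{H_k/(2v_k),\,n^{1/28}/H_k\}$. Together with \eqref{v} it yields
\[
\E(|S_k|-4H_k)_+^2\one_\Omega\le t^{-2}e^{-tH_k/2}\le4\xi\exp\Bigl(-\frac{H_k^2}{4v_k}\Bigr)+H_k^2\exp\Bigl(-\frac{n^{1/28}}2\Bigr).
\]
Multiply by $\Delta_k$ and sum over $k\le M_n$. As $\Delta_kH_k^2=\eta\delta_k\le\eta\delta_1n$ and $n^2\exp(-n^{1/28}/2)\le C$, the sum is at most $4\xi\Sigma^*+C\eta\delta_1$. Since $\delta_1\le\delta_m$, the estimates \eqref{bad}--\eqref{R} now give
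\[
\E\|\hb_{\whm}-\beta\|_\omega^2\le3B+C\sigma_Y^2\eta\,\frac{\delta_m}n+\frac{C\xi}n\bigl\{(1+\Sigma^*)\sigma_Y^2+\|\beta\|_\omega^2\bigr\}.
\]
This implies \eqref{bound}, by \eqref{ell}, $\delta_m/n\le c\,\omega_m/\gamma_m$ and $\rho\le\rho\,\delta_1\lambda_1\le\delta_1\rho\,\E\|X\|^2$.

\paragraph{Proof of (a) and (b).}
Choose $k_0\ge1$ such that $\sqrt k\ge12\sqrt\xi\log(k+2)$ for all $k>k_0$, and put $a_k:=\kappa_k\vee(k+2)\ge\Delta_k$. By \eqref{v}, the $k$th term of $\Sigma^*$ is at most $\Delta_ka_k^{-3}\le(k+2)^{-2}$ when $k>k_0$. The first $k_0$ terms add up to at most $k_0\Delta_{k_0}\le\delta_{k_0}$, which proves (a). Under \eqref{dir} the Cauchy--Schwarz inequality gives $v_k\le\eta$, which proves (b).\hfill$\square$

\paragraph{Technical assertion.}
\begin{lem}\label{lem}
Let $W_1,\dots,W_n$ be centered i.i.d.\ vectors in $\R^k$ with sum $S$. Let $H,v>0$ satisfy $n\E|W_1|^2\le H^2$ and $n\E\langle u,W_1\rangle^2\le v$ for all $|u|\le1$. Then for every $t>0$
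\[
\E(|S|-4H)_+^2\,\one\{\max_i|W_i|\le1/t\}\le t^{-2}\exp(-tH+t^2v).
\]
\end{lem}
\begin{proof}
The function $f(x):=(H^2+|x|^2)^{1/2}$ is $1$-Lipschitz. Fix $x$ and put $u:=x/f(x)$, so that $|u|\le1$. By concavity of the square root,
\[
f(x+w)-f(x)\le\langle u,w\rangle+|w|^2/(2H).
\]
If $|w|\le1/t$, then $a:=t\langle u,w\rangle$ and $b:=t\{f(x+w)-f(x)\}$ lie in $[-1,1]$, and so
\[
e^b\le e^a+e\,(b-a)_+\le1+a+a^2+2t|w|^2/H.
\]
The right-hand side is positive for every $w$. It therefore bounds $e^b\one\{|w|\le1/t\}$ on all of $\R^k$, and taking $w=W_i$ gives
\[
\E\,e^{tf(x+W_i)}\one\{|W_i|\le1/t\}\le e^{tf(x)}\bigl\{1+(t^2v+2tH)/n\bigr\}.
\]
Integrate out $W_n,\dots,W_1$ in turn. Since $|S|\le f(S)$ and $f(0)=H$, we get
\[
\E\,e^{t|S|}\one\{\max_i|W_i|\le1/t\}\le\exp(3tH+t^2v).
\]
It remains to apply $y_+^2\le t^{-2}e^{ty}$ to $y=|S|-4H$.
\end{proof}

\subsection{Proof of Proposition \ref{counter}}
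We construct models, indexed by a small $\tau>0$, in which the noise on a fixed block of coordinates has a large variance in one direction.

\paragraph{The models.}
Let $\omega\equiv1$, $\sigma=1$, $\rho=1/30$ and $\eta=64$. Fix an even $k$ so large that $q:=k+99$ satisfies $1920\,\eta q\le k\log(q+2)$, and let $J:=\{100,\dots,q\}$. Take independently a symmetric sign $s$, standard normal variables $G_j$, $j\ge1$, and a variable $T$ which equals $\pm k$ with probability $1/(2k^2)$ each and $0$ otherwise. Put
\[
\epsilon:=s\,(1-1/k+|T|)^{1/2},\qquad Z_j:=\frac T{\sqrt k}+G_j-\frac1k\sum_{l\in J}G_l\quad(j\in J),\qquad Z_j:=G_j\quad(j\notin J).
\]
The variables $\epsilon,Z_1,Z_2,\dots$ are centered and uncorrelated, with variance one and fourth moments at most $4$. Moreover,
\begin{equation}\label{spike}
k^{-1/2}\sum_{j\in J}Z_j=T\qquad\text{and}\qquad\E\epsilon^2T^2\ge\E|T|^3=k.
\end{equation}
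For $0<\tau\le1/(q+2)$ let $X:=\sum_j\sqrt{\lambda_j}Z_j\varphi_j$, where
\[
\lambda_1=1,\qquad\lambda_j=\tfrac14\ \ (2\le j\le99),\qquad\lambda_j=\tau\ \ (j\in J),\qquad\lambda_j=\tau\lfloor j/2\rfloor^{-4}\ \ (j>q).
\]
The series converges uniformly almost surely. The cosine $\varphi_{2l}$ and the sine $\varphi_{2l+1}$ carry the same eigenvalue, so $X$ is periodic and second order stationary. Also $\E\|X\|^2\le30$ and $\delta_1=1$.

If $\|\beta\|^2\le\rho$, then $\sum_j|[\beta]_j|\sqrt{\lambda_j}\le1\le\sigma_Y$. Minkowski's inequality then gives \eqref{mom} with $\eta=64$ and with $\xi$ depending on $k$ only. In the series bounded by $\Sigma$, each of the first $99$ terms is at most $4$, and for $j\ge100$ the $j$th term is at most $(j+2)^{-2}$ because $j\ge18\log(j+2)$. So $\Sigma=400$ is admissible, and $(\Sigma,\eta,\xi,\delta_1)$ does not depend on $\tau$.

\paragraph{Verification of the assumptions.}
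Let $n\ge2$. Part (iii) of Assumption~\ref{ass:n} holds since $N_n=n$. The first half of (i) is clear if $M_n=1$, and otherwise follows from $2\Delta_{M_n}\le\delta_{M_n}\le n$. For the second half, suppose that $j\ge2$ and $x:=j/\lambda_j<2n/\log n$. Since $x\ge8$, this forces $n\ge9$, so that $\log n>2$ and $x<n$. Treating $j\le99$ and $j\ge100$ separately, we find
\[
\delta_j=x\,\max\Bigl\{1,\frac{\log(1/\lambda_j)}{\log(j+2)}\Bigr\}\le\frac{x\log n}2<n.
\]
Hence $j\le M_n$, as required.

Given a large integer $\nu$, put $c:=\nu$ and $\gamma_j:=\nu^{2j-2}/\delta_j$. The ratios $\delta_{j+1}/\delta_j$ are bounded for fixed $\tau$, so Assumption~\ref{ass:w} holds when $\nu$ is large. Let $\md$ be the integer $m$ with $\nu^{2m-3}\le n<\nu^{2m-1}$. The first half of (ii) holds by construction. If $n<\nu$, then $\md=1$ and the second half reads $1\ge2(\log n)/n$. If $n\ge\nu$ and $\nu$ is large, it follows from $\md\le\log n$ and $\lambda_j/j\ge\tau j^{-5}$.

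At $n=\nu$ we have $\md=2$ and $c/\gamma_2=8/\nu$. The estimator does not depend on $\gamma$ or $c$. If a constant $K(\Sigma,\eta,\xi,\delta_1)$ existed, we would therefore have, for $\beta=0$ and some $K'$ independent of $\tau$,
\begin{equation}\label{false}
\limsup_{n\to\infty}\,n\,\E\|\hb_{\whm}\|^2\le K'.
\end{equation}

\paragraph{A lower bound.}
Fix $\tau$, let $\beta=0$ and let $n\to\infty$. By the law of large numbers $P(\hM\ge q)\to1$, and $n\,\pen(q)$ converges in probability to $1920\,\eta\delta_q\le(k/\tau)\log(1/\tau)$. When $\hM\ge q$, the rule \eqref{rule} gives
\[
\|\hb_{\whm}\|^2\ge\|\hb_q\|^2-\pen(q)\ge\Bigl(k^{-1/2}\sum_{j\in J}b_j\Bigr)^2-\pen(q).
\]
By \eqref{spike}, the central limit theorem and Slutsky's lemma, $(n/k)^{1/2}\sum_{j\in J}b_j$ converges in law to a centered normal variable with variance at least $k/\tau$. Fatou's lemma yields
\[
\liminf_{n\to\infty}\,n\,\E\|\hb_{\whm}\|^2\ge\frac k\tau\,\E\bigl(G_1^2-\log(1/\tau)\bigr)_+ .
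\]
The right-hand side equals $\tau^{-1/2+o(1)}$ as $\tau\to0$, which contradicts \eqref{false}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem[Barron et~al.(1999)]{BBM}
A.~Barron, L.~Birg\'e and P.~Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields}, 113:301--413, 1999.

\bibitem[Brunel and Roche(2015)]{BR}
E.~Brunel and A.~Roche. Penalized contrast estimation in functional linear models with circular data. \emph{Statistics}, 49:1298--1321, 2015.

\bibitem[Comte and Johannes(2009)]{CJ}
F.~Comte and J.~Johannes. Adaptive estimation in circular functional linear models. arXiv:0908.3392, 2009. Published in \emph{Math. Methods Statist.}, 19:42--63, 2010. Our numbering and comments refer to the arXiv version.

\bibitem[Comte and Johannes(2012)]{CJ12}
F.~Comte and J.~Johannes. Adaptive functional linear regression. \emph{Ann. Statist.}, 40:2765--2797, 2012.

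\bibitem[Einmahl and Li(2008)]{EL}
U.~Einmahl and D.~Li. Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.}, 360:6677--6693, 2008.

\bibitem[Fuk and Nagaev(1971)]{FN}
D.~Kh. Fuk and S.~V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.}, 16:643--660, 1971.

\bibitem[Janz(2026)]{Janz}
D.~Janz. Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874, 2026.

\bibitem[Johannes(2009)]{J09}
J.~Johannes. Nonparametric estimation in functional linear models with second order stationary regressors. arXiv:0901.4266, 2009.

\bibitem[Johannes and Schwarz(2013)]{JS}
J.~Johannes and M.~Schwarz. Adaptive circular deconvolution by model selection under unknown error distribution. \emph{Bernoulli}, 19:1576--1611, 2013.

\bibitem[Juditsky and Nemirovski(2008)]{JN}
A.~Juditsky and A.~Nemirovski. Large deviations of vector-valued martingales in 2-smooth normed spaces. arXiv:0809.0813, 2008.

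\bibitem[Pinelis(1994)]{P94}
I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22:1679--1706, 1994.

\bibitem[Sphabmixay(2026)]{S26}
S.~Sphabmixay. Optimal estimation for functional linear regression with noisy discretized data. arXiv:2609.08671, 2026.

\bibitem[Talagrand(1996)]{T96}
M.~Talagrand. New concentration inequalities in product spaces. \emph{Invent. Math.}, 126:505--563, 1996.
\end{thebibliography}
\end{document}
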